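\documentclass[a4paper,oneside]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pra}{\mathsf{PRA}^2}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\saca}{2^{\mathbb N}\text{-}\mathsf{ACA}_0}
\newcommand{\iso}{\mathrm I\Sigma^0_1}
\newcommand{\ido}{\mathrm I\Delta^0_1}
\newcommand{\dca}{\Delta^0_1\text{-}\mathrm{CA}}
\newcommand{\bct}{\mathsf{BCT}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\rt}[2]{\mathsf{RT}^{#1}_{#2}}
\newcommand{\php}{\mathsf{RT}^1_{<\infty}}
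\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\Lang}{\mathcal L}
\newcommand{\smf}{{}^\smallfrown}

\title[Ramsey theorem and Baire category theorem over $\Pra$]{Ramsey theorem and Baire category theorem\\ over primitive recursive arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazhenov, Fiori-Carones, Liu and Melnikov proved that, over the second-order primitive recursive system $\Pra$, Baire category theorem and Ramsey theorem are each incomparable with $\Delta^0_1$-comprehension. We show that the two theorems together, for all standard exponents and numbers of colours, are $\Pi^1_1$-conservative over $\Pra$. We then prove that the Ramsey hierarchy is strict over $\Pra$: for no $n\ge2$ does $\rt n2$ imply $\rt{n+1}2$. This contrasts with its collapse at $n=3$ over $\rca$. Finally, we determine all implications between conjunctions of the principles in their diagram. The results answer three of their questions and correct one arrow of the diagram.
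\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reverse mathematics compares theorems by asking which of them imply which over a weak base system. The answers depend on the base. The customary choice $\rca$ \cite{sosoa} proves Baire category theorem, and it makes Ramsey theorem $\rt nk$ equivalent to $\aca$ for all $n\ge3$ and $k\ge 2$. To measure the strength of the first theorem, or to tell the higher exponents in the second apart, one needs a weaker base.

One possibility is $\rca^*$, which keeps $\Delta^0_1$-comprehension and gives up $\Sigma^0_1$-induction. Over $\rca^*$, the missing induction follows from Baire category theorem $\bct$, by Simpson \cite{Si14}, and from the cohesive principle $\coh$, by Sun \cite{Sun}. Ramsey theorem does not restore it, by Yokoyama \cite{Yo}. Still, Ko{\l}odziejczyk, Kowalik and Yokoyama \cite{KKY} showed that Ramsey theorem is not arithmetically conservative over $\rca^*$; see \cite{KS} for recent work on its weakenings. They also asked whether $\rt n2$ implies $\rt{n+1}2$ over $\rca^*$ when $n\ge3$.

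Another possibility is Kohlenbach's function-based system $\Pra$ \cite{Ko00}, which keeps primitive recursion and gives up unbounded search. Bazhenov, Fiori-Carones, Liu and Melnikov \cite{BFLM} developed reverse mathematics over this system. Their central separation results say that $\bct$ lies strictly between $\Pra$ and $\rca$, and that $\bct$ and $\rt nk$ ($n,k\ge2$) are each incomparable with $\dca$ \cite[Theorems 4.2, 4.6, 4.10]{BFLM}. They asked whether these principles imply induction, and whether Ramsey theorem implies $\bct$ \cite[Questions 4.9, 4.13, 4.14]{BFLM}. (All references to \cite{BFLM} are to the arXiv version of October 2022.)

In this paper we strengthen these separations and answer the three questions. Fig.~\ref{fig} shows the outcome for single principles.

\begin{figure}[h]
\centering
\begin{tikzpicture}[yscale=.9]
\node (pra) at (-1,0) {$\Pra$};
\node (id) at (1.5,1.2) {$\ido$};
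\node (is) at (0,2.4) {$\iso$};
\node (dca) at (3,2.4) {$\dca$};
\node (b) at (-2.3,1.2) {$\bct$};
\node (r2) at (-5,1.2) {$\rt22$};
\node (r3) at (-5,2.4) {$\rt32$};
\node (r4) at (-5,3.6) {$\rt42$};
\node (rn) at (-5,4.8) {$\vdots$};
\node (r1) at (0,4) {$\php$};
\node (w) at (3,4) {$\wkl$};
\node (rca) at (-2.3,4) {$\rca$};
\node (aca) at (0,5.7) {$\saca$};
\foreach \x/\y in {id/pra,b/pra,r2/pra,is/id,dca/id,r3/r2,r4/r3,rn/r4,r1/is,w/dca,rca/b,rca/is,rca/dca,aca/w,aca/r1,aca/rn}
  \draw[->] (\x) -- (\y);
\end{tikzpicture}
\caption{\small All arrows are strict over $\Pra$, and every implication between two of these principles is a composition of arrows. Conjunctions are treated in Theorem~\ref{thm:diagram}.}
\label{fig}
\end{figure}

Section~\ref{sec:prelim} fixes notation and explains how to adjoin a function to a possibly nonstandard model of $\Pra$.

In Section~\ref{sec:ind} we prove that $\bct$, $\coh$ and all the $\rt nk$ together are $\Pi^1_1$-conservative over $\Pra$ (Theorem~\ref{thm:cons}). So even their conjunction fails to imply $\ido$, which is strictly weaker than $\dca$. On the other hand, $\php$ implies $\iso$. It follows that the implication from $\rt22$ to $\php$, stated in \cite[Fig.~1 and \S4.3]{BFLM}, does not hold over $\Pra$.

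Section~\ref{sec:strict} contains the hardest result of the paper: for every $n\ge2$, the principles $\rt nk$, $k\in\omega$, together do not imply $\rt{n+1}2$ (Theorem~\ref{thm:strict}). For $n=2$ this follows from Seetapun's theorem \cite{SS}. For $n\ge3$ no model of $\iso$, and in particular no $\omega$-model, can witness it. We obtain a model by compactness from a winning strategy in a finite online game. The argument does not settle the question of \cite{KKY} over $\rca^*$.

In Section~\ref{sec:diagram} we give a short list of implications which generates all implications between conjunctions of the principles in \cite[Fig.~1]{BFLM}. Section~\ref{sec:q} contains two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{The system $\Pra$}
We use the conventions of \cite[\S2]{BFLM}. A model of $\Pra$ is a pair $(M,\X)$, where $M\models\mathsf{PRA}$ and $\X$ is a class of functions on $M$ with the following properties: it contains the constants and the primitive recursive functions, it is closed under composition and primitive recursion, and quantifier-free induction holds with parameters from $\X$. A \emph{term} is a primitive recursive scheme in number and function variables. Each $\Delta^0_0$-formula is provably equivalent to an equation between terms, so $\Delta^0_0$-induction and $\Delta^0_0$-comprehension are available. Sets are $\{0,1\}$-valued functions. Inside a model, \emph{infinite} means unbounded. The standard numbers are denoted by $\omega$.

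For standard $n$ and $k$, the principle $\rt nk$ says that each colouring $[\mathbb N]^n\to k$ has an infinite homogeneous set, and $\php$ is $\forall k\,\rt1k$. The principle $\coh$ says that for each sequence of sets $(R_a)$ there is an infinite set contained, up to a bounded set, in $R_a$ or in its complement, for every $a$. The principle $\bct$ says that each sequence of dense open subsets of $\mathbb N^{\mathbb N}$, given by a function listing their basic open subsets, has a common point.

The schemata $\dca$ and $\saca$ assert the existence of $\Delta^0_1$-definable and of arithmetically definable \emph{sets}. We write $\wkl$ for weak K\"onig's lemma alone. As in \cite{BFLM}, $\rca$ is identified with quantifier-free choice, $\forall x\exists y\,\theta(x,y)\to\exists f\forall x\,\theta(x,f(x))$. A set-based model of $\rca$ becomes a model of this system when we take all functions whose graphs it contains.

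\subsection{Adjoining a function to a model}
The first lemma records the standard continuity and majorisation properties of primitive recursive functionals; see \cite{Ko08}.

\begin{lemma}\label{lem:use}
For each term $t(\bar x,\bar f,\bar g)$ there are terms $u(\bar x,\bar f,\bar g)$ and $p(x,\bar f)$ for which $\Pra$ proves the following.
\begin{enumerate}
\item If $\bar g'$ agrees with $\bar g$ below $u(\bar x,\bar f,\bar g)$, then $t(\bar x,\bar f,\bar g')=t(\bar x,\bar f,\bar g)$.
\item The value $p(x,\bar f)$ is nondecreasing in $x$ and is at least $x$. If $\bar x\le x$ and the functions $\bar g$ are $\{0,1\}$-valued, then $t(\bar x,\bar f,\bar g)\le p(x,\bar f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the scheme. In (1), a call $g(x)$ has use $x+1$, and for a composition or a recursion we take the maximum of the uses of its steps. In (2), bound $g$ by $x+1$ and $f$ by $x+\max_{y\le x}f(y)$, and compose the bounds for a composition. If the base and the step of a recursion have bounds $p_0$ and $p_1$, take the $x$-th iterate of $p_1$ at $p_0(x)$. In both parts the recursion case is verified by $\Delta^0_0$-induction.
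\end{proof}

Let $(M,\X)\models\Pra$, and consider terms $t(g)$ with parameters from the model and one free function variable. A string $\sigma\in M$ \emph{decides} $t$ if $t(g)$ has the same value for all $g\in\X$ extending $\sigma$. Call $h\colon M\to M$ \emph{admissible} if its initial segments are coded in $M$ and each term is decided by one of them. In that case $t(h)$ denotes the decided value, and $\X[h]$ is the class of all functions $\bar x\mapsto t(\bar x,h)$. If $M=\omega$, then every function is admissible.

\begin{lemma}\label{lem:ext}
Let $(M,\X)\models\Pra$.
\begin{enumerate}
\item If $h$ is admissible, then $(M,\X[h])\models\Pra$ and $\X\cup\{h\}\subseteq\X[h]$.
\item For all $\sigma$ and $t$, some string $\sigma\smf0^a$ decides $t$, with value $t(\sigma\smf0^\infty)$.
\item If $h$ is $\{0,1\}$-valued and its initial segments are coded, then $h$ is admissible, and each function in $\X[h]$ is bounded by one in $\X$.
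\end{enumerate}
\end{lemma}

\begin{proof}
(1) Finitely many terms are decided by a single $\sigma\prec h$, so their values at $h$ are their values at $\sigma\smf0^\infty\in\X$. Hence a quantifier-free statement true of all $g\in\X$ is true of $h$. Applied to each instance of the equations for composition and recursion, this gives the closure properties. For induction, apply it to the statement that if $t(0,g)=0$ and $t(b,g)\ne0$, then $m=\mu y{\le}b\,[t(y,g)\neq0]$ satisfies $m>0$, $t(m-1,g)=0$ and $t(m,g)\ne0$.

(2) Apply Lemma~\ref{lem:use}(1) at $\sigma\smf0^\infty$.

(3) By Lemma~\ref{lem:use}(2), applied to the use term of $t$, a single $b\in M$ bounds the use of $t$ on all $\{0,1\}$-valued $g\in \X$. Thus $h{\upharpoonright}b$ decides $t$, with value $t((h{\upharpoonright}b)\smf0^\infty)$. The same lemma, applied to $t$, gives the bound.
\end{proof}

\subsection{Three elementary facts}
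Over $\Pra$, $\iso$ holds if and only if every bounded function attains a maximum \cite[Lemma 6.4]{Av}; see also \cite[\S2.3]{BFLM}. Call a set $A$ \emph{short} if it is infinite and the function $s\mapsto|A\cap[0,s)|$ is bounded.

\begin{lemma}[$\Pra$]\label{lem:short}
$\iso$ fails if and only if there is a short set.
\end{lemma}

\begin{proof}
The counting function of a short set has no maximum. If $f$ is bounded and has no maximum, then $\{s:\forall s'<s\ f(s')<f(s)\}$ is short.
\end{proof}

\begin{lemma}[$\Pra+\bct$]\label{lem:dense}
Let $\theta(b,\sigma)$ be $\Delta^0_0$. Suppose that, for each $b$, every string has an extension $\sigma$ with $\theta(b,\sigma)$. Then some $h$ satisfies $\forall b\,\exists s\,\theta(b,h{\upharpoonright}s)$.
\end{lemma}

\begin{proof}
We use the device from \cite[Lemma 4.7]{BFLM}. At step $\sigma$, list into $V_{b,m}$ the string $\sigma$ if $\theta(b,\sigma)$ holds, and the string $\langle m+1\rangle$ otherwise. These open sets are dense. Take $h$ in all of them and consider $m=h(0)$.
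\end{proof}

\begin{lemma}[$\Pra+\rt{n+1}2$]\label{lem:subset}
Let $C$ be an infinite set, and let $P\subseteq[C]^n$ be $\Sigma^0_1$-definable. There is an infinite set $H\subseteq C$ such that $[H]^n$ is contained in $P$ or is disjoint from $P$.
\end{lemma}

\begin{proof}
Let $\exists w\,\theta(\bar a,w)$ define $P$, and write $\nu(x)=\min(C\cap[x,\infty))$. The graph of $\nu$ is $\Delta^0_0$, although $\nu$ need not exist as a function. Give $x_1<\dots<x_n<z$ colour $1$ if
\[
\nu(x_1)<\dots<\nu(x_n)\le z\quad\text{and}\quad\exists w<z\ \theta(\nu(x_1),\dots,\nu(x_n),w),
\]
and colour $0$ otherwise. Let $G$ be infinite and homogeneous. Since $\nu(x)\ge x$, the image $H=\nu[G]$ exists by $\Delta^0_0$-comprehension and is infinite. Taking $z\in G$ large shows that an $n$-subset of $H$ lies in $P$ exactly when $G$ has colour $1$.
\end{proof}

\section{Baire category theorem, Ramsey theorem, and induction}\label{sec:ind}

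\subsection{Conservation}

\begin{theorem}\label{thm:cons}
Every countable model of $\Pra$ extends to a model of
\[
\Pra+\bct+\coh+\{\rt nk:n,k\in\omega\}
\]
with the same first-order part. Hence this theory is $\Pi^1_1$-conservative over $\Pra$.
\end{theorem}

We solve instances of Ramsey theorem on a cofinal sequence of order type $\omega$, as is done over $\rca^*$ in \cite{KKY}. There the sequence has to be compatible with collection. Over $\Pra$, Lemma~\ref{lem:ext} lets us adjoin any such sequence to any model. For $\bct$ we use Cohen forcing, as in Brown and Simpson \cite{BS}.

\begin{proof}
Let $(M,\X)$ be countable. We show that each instance has an admissible solution. Fix a cofinal $A\subseteq M$ of order type $\omega$. An externally infinite subset of $A$ is unbounded, and its bounded parts are externally finite, hence coded. So it is admissible, by Lemma~\ref{lem:ext}(3).

Given $c\colon[M]^n\to k$ in $\X$ with $n,k\in\omega$, apply Ramsey theorem externally to $c{\upharpoonright}[A]^n$. This gives an infinite homogeneous subset of $A$. Given an instance $(R_a)_{a\in M}$ of $\coh$, use the countability of $M$ to choose an infinite subset of $A$ which is almost contained in $R_a$ or in its complement, for every $a$.

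Given an instance $(V_a)_{a\in M}$ of $\bct$, consider the following requirements on a string: to have length at least $a$, to extend a string listed in $V_a$, and to decide a given term. There are countably many requirements. Each can be met by extending any given string, by density and Lemma~\ref{lem:ext}(2). The union of an $\omega$-chain of strings meeting all of them is an admissible solution.

Adjoining a solution gives another countable model. Being a solution is an arithmetical property, so it persists in later extensions. The union of an $\omega$-chain of extensions that treats every instance is the required model. A counterexample to a $\Pi^1_1$-sentence also persists, which gives conservation.
\end{proof}

\subsection{Adding induction}
These principles become stronger once some induction is present.

\begin{proposition}\label{prop:ind}
Over $\Pra$:
\begin{enumerate}
\item $\php$ implies $\iso$;
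\item $\rt22+\iso$ implies $\php$;
\item $\bct+\ido$ implies $\iso$.
\end{enumerate}
\end{proposition}

Part (2) is the usual argument \cite{CJS}, and part (3) is the counterpart of Simpson's theorem \cite{Si14}.

\begin{proof}
(1) The counting function of a short set is an instance of $\php$ all of whose colour classes are bounded.

(2) Given $f\colon\mathbb N\to k$, colour $\{x,y\}$ according to whether $f(x)=f(y)$. An infinite set on which $f$ is injective would be short. So $f$ is constant on any infinite homogeneous set.

(3) Suppose that $A$ is short, with $|A\cap[0,s)|\le a$ for all $s$. By Lemma~\ref{lem:dense} there is an $h$ such that $\forall b\,\exists s\in A\ h(s)=b$. Define nested intervals $J_s=[l_s,r_s)$ by primitive recursion. Put $J_0=[0,2^a)$. If $s\notin A$, put $J_{s+1}=J_s$. If $s\in A$, let $J_{s+1}$ be the first of the two halves of $J_s$ that omits $h(s)$. Then $|J_s|=2^{a-|A\cap[0,s)|}\ge1$, and each number is eventually outside $J_s$. Therefore
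\[
\exists s\,(b\le l_s)\iff\forall s\,(b<r_s)\iff\exists s\,(b<l_s).
\]
This $\Delta^0_1$ property of $b$ holds at $0$, passes from $b$ to $b+1$, and fails at $2^a$. So $\ido$ fails.
\end{proof}

\begin{corollary}\label{cor:noind}
The theory in Theorem~\ref{thm:cons} proves none of $\ido$, $\iso$, $\dca$, $\php$. In particular, $\rt22$ does not imply $\php$ over $\Pra$.
\end{corollary}

\begin{proof}
Each of the four implies $\ido$. The instances of $\ido$ are $\Pi^1_1$, and $\Pra\nvdash\ido$ by \cite[\S2.3]{BFLM}.
\end{proof}

The next proposition shows that $\iso$ is enough to collapse the Ramsey hierarchy, even without $\dca$.

\begin{proposition}\label{prop:collapse}
$\Pra+\iso+\rt32$ proves arithmetical induction and every $\rt nk$. Together with $\dca$, it proves $\saca$.
\end{proposition}

\begin{proof}
Work in a model, and let $\theta(i,w)$ be $\Delta^0_0$. Following Jockusch \cite{Jo}, give $x<y<z$ colour $1$ if, for some $i<x$, the least $w$ with $\theta(i,w)$ lies in $[y,z)$, and colour $0$ otherwise. Let $H$ be infinite and homogeneous. If its colour were $1$, the bounded function $s\mapsto|\{i<\min H:\exists w<s\,\theta(i,w)\}|$ would have no maximum. So the colour is $0$, and
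\[
\neg\exists w\,\theta(i,w)\iff\exists x,y\in H\,(i<x<y\land\forall w<y\,\neg\theta(i,w)).
\]
Thus the relations that are $\Sigma^0_1$-definable with parameters are closed under complement, and so they include all arithmetical relations. This gives arithmetical induction and, in the presence of $\dca$, also $\saca$.

Let $R(n)$ say that, for each infinite set $C$, each arithmetically definable $2$-colouring of $[C]^n$ has an infinite homogeneous subset of $C$. Lemma~\ref{lem:subset} now gives $R(2)$. Assume $R(n)$, and let $d\colon[C]^{n+1}\to2$ be arithmetical. For $z\in C$, define a binary sequence $w_z$ by setting $w_z(i)=1$ exactly when $i$ codes an $n$-set $a\subseteq C\cap[0,z)$ with $d(a\cup\{z\})=1$.

As in the derivation of cohesiveness in \cite{HS}, use $R(2)$ to find an infinite $C_1\subseteq C$ on which $z\mapsto w_z$ is lexicographically monotone. Once the first $i$ bits of $w_z$ are constant, the next bit is monotone. By arithmetical induction, for each $i$ the first $i$ bits are eventually constant on $C_1$.

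Now colour $x<y$ in $C_1$ according to whether $d(a\cup\{y\})=d(a\cup\{z\})$ for all $n$-sets $a\subseteq C\cap[0,x]$ and all $z>y$ in $C_1$. By the previous paragraph, the infinite homogeneous $C_2\subseteq C_1$ given by $R(2)$ has the positive colour. So $d$ does not depend on its last argument on $C_2$, and $R(n)$ supplies a homogeneous set for $d$. This proves $R(n+1)$. Repeated use of $R(n)$ handles any standard number of colours.
\end{proof}

\section{The Ramsey hierarchy is strict}\label{sec:strict}

\begin{theorem}\label{thm:strict}
Let $n\ge2$. Over $\Pra$, $\rt{n+1}2$ implies $\rt nk$ for every $k\in\omega$, but
\[
\Pra+\{\rt nk:k\in\omega\}\nvdash\rt{n+1}2.
\]
\end{theorem}

The implication follows by applying Lemma~\ref{lem:subset} once for each colour. The separation occupies the rest of this section.

The idea is to define a colouring $c(x_1,\dots,x_n,z)$ which, for large $z$, has a value $B(x_1,\dots,x_n)$ independent of $z$. A set primitive recursive in $c$ has to decide whether it contains $x_n$ before this value becomes visible, so we can choose $B$ to defeat it. The difficulty is that the set may also use solutions $X_1\supseteq X_2\supseteq\cdots$ of instances of $\rt nk$. These depend on $c$ and are not known while $B$ is being defined. We therefore choose the $X_j$ so that their relevant initial segments can be recovered from the very tuple that we are colouring.

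Fix $n\ge2$. In the next two subsections we also fix $q\ge2$, and we work in the standard numbers.

\subsection{Locating a homogeneous set from $n$ of its points}
The first lemma is known. Restricted Ramsey theorems of this kind go back to Spencer \cite{Sp} and to Ne\v set\v ril and R\"odl; see \cite{BNRR} for a much more general result. We include a short proof.

\begin{lemma}\label{lem:sparse}
For each $k\ge n$ there are $K$ and a family $\mathcal F$ of $k$-subsets of $K=\{0,\dots,K-1\}$ such that no $n$-set lies in two members of $\mathcal F$, and each colouring $[K]^{n-1}\to q$ has a homogeneous member of $\mathcal F$.
\end{lemma}

\begin{proof}
Choose $R$ so that each $q$-colouring of the $(n-1)$-subsets of an $R$-set has a homogeneous $k$-set, and put $\delta=1/\binom Rk$. For $K\ge R$, averaging over $R$-sets shows that each colouring of $[K]^{n-1}$ makes at least a fraction $\delta$ of all $k$-sets homogeneous. Let $s$ be least with $(1-\delta/2)^sq^{K^{n-1}}<1$, so that $s=O(K^{n-1})$. A given $k$-set shares at least $n$ points with at most a fraction $2^k(k/K)^n$ of all $k$-sets. Take $K$ so large that $s\,2^k(k/K)^n\le\delta/2$.

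Choose the members of $\mathcal F$ one at a time. Call a $k$-set available if it shares fewer than $n$ points with each set chosen so far. During the first $s$ steps, for each colouring, at least a fraction $\delta/2$ of all $k$-sets are both available and homogeneous. Hence some available set is homogeneous for at least a fraction $\delta/2$ of the colourings that do not yet have a homogeneous member. Choose that set. After at most $s$ steps no colouring is left.
\end{proof}

For a set $X$, write $X|t=X\cap[0,t]$. We use the same notation for sequences of sets, and for the restriction of a colouring to subsets of $[0,t]$.

\begin{lemma}\label{lem:locate}
For each $k\ge n$ there are a number $L$ and a function $S$ with the following properties. For every finite $Z\subseteq\omega$, $d\colon[Z]^n\to q$ and $e\in[Z]^n$, the value $S(Z,d,e)$ is a subset of $Z$. Whenever $|Y|=L$ and $d\colon[Y]^n\to q$, there is a homogeneous $X\subseteq Y$ of size $k$ such that
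\[
S(Y|t,\,d|t,\,e)=X|t\qquad\text{for all }e\in[X]^n,\text{ where }t=\max e.
\]
\end{lemma}

\begin{proof}
Take $K$ and $\mathcal F$ from Lemma~\ref{lem:sparse}. We use the Erd\H os--Rado tree \cite{ER} of a colouring $d\colon[Y]^n\to q$. For $z\in Y$, let $p_i$ be the least $y\in Y$ above $p_0,\dots,p_{i-1}$ such that
\[
d(a\cup\{y\})=d(a\cup\{z\})\quad\text{for all }a\in[\{p_0,\dots,p_{i-1}\}]^{n-1}.
\]
Stop when $p_i=z$, and put $P(z)=\{p_0,\dots,p_i\}$. The set $P(z)$ depends only on $Y|z$ and $d|z$, and $P(y)=P(z)|y$ for $y\in P(z)$. So these sets form a tree with root $\{\min Y\}$. Distinct immediate successors of a node induce distinct colourings of its $(n-1)$-subsets. Hence a node of size $i$ has at most $q^{2^i}$ immediate successors. For large enough $L$, there is therefore always a $z$ with $P(z)=\{p_0,\dots,p_K\}$.

Colour $a\in[K]^{n-1}$ by $d(\{p_i:i\in a\}\cup\{z\})$, and let $F\in\mathcal F$ be homogeneous. Then $X=\{p_i:i\in F\}$ is homogeneous for $d$.

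To compute $S(Z,d,e)$, form $P(\max e)$ and find the positions of the elements of $e$ in it. Take the unique member of $\mathcal F$ containing these $n$ positions, and return the elements of $P(\max e)$ whose positions belong to that member. If this is not possible, return $\emptyset$. For $e\in[X]^n$ the member found is $F$, so the result is $X|\max e$.
\end{proof}

\subsection{An online game}
A table, defined next, describes the moves of an opponent. Given the solutions $\bar X$ chosen so far, the opponent presents a new instance $D(\bar X)$ and a candidate $H(\bar X)$ for a homogeneous set for our colouring.

\begin{definition}
A \emph{table of depth $r$} is a triple $\tau=(E,D,H)$, where $E\subseteq\omega$, and $D$ and $H$ assign a colouring $D(\bar X)\colon[\omega]^n\to q$ and a set $H(\bar X)\subseteq\omega$ to each sequence $\bar X$ of fewer than $r$ finite subsets of $E$. We require that, for all $t$,
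\begin{equation}\label{eq:causal}
D(\bar X)|t=D(\bar X|t)|t\quad\text{and}\quad H(\bar X)|t=H(\bar X|t)|t.
\end{equation}
The restriction $\tau|t$ consists of $E|t$ and of all $D(\bar X)|t$ and $H(\bar X)|t$ for sequences $\bar X$ of subsets of $E|t$.

A \emph{strategy} assigns to each table $\tau$ of depth $r$ a colouring $B_\tau\colon[\omega]^n\to2$, so that $B_\tau(e)$ depends only on $e$ and $\tau|\max e$.

A set $\{t_1<\dots<t_n\}$ is \emph{$E$-spread} if $E$ meets $(t_i,t_{i+1}]$ for $1\le i<n$.
\end{definition}

\begin{proposition}\label{prop:game}
For each $r$ there are a number $N_r>n$ and a strategy with the following property. For every table $\tau=(E,D,H)$ of depth $r$ with $|E|\ge N_r$, there are sets $E=X_0\supseteq X_1\supseteq\dots\supseteq X_r$, with $X_1,\dots,X_r$ finite and $|X_r|\ge3$, such that for each $j<r$ and $\bar X=(X_1,\dots,X_j)$:
\begin{enumerate}
\item[(i)] $X_{j+1}$ is homogeneous for $D(\bar X)$, and $\min X_{j+1}>\min X_j$;
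\item[(ii)] either $H(\bar X)$ is disjoint from $[\min X_{j+1},\max X_{j+1})$, or $H(\bar X)\cap[0,\min X_{j+1})$ has two $E$-spread $n$-subsets with different $B_\tau$-colours.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r=0$, take $N_0=n+1$ and the constant strategy. Suppose that $B'$ is a suitable strategy for depth $r$. Take $L$ and $S$ from Lemma~\ref{lem:locate} for $k=N_r$. Let $\tau=(E,D,H)$ have depth $r+1$, and let $D_0$ and $H_0$ be the values of $D$ and $H$ at the empty sequence.

\smallskip
\emph{The lists $Y_t$.} We first thin out $E$ by a movable marker construction, in the style of true stage arguments. Put $h_0=\min H_0$. For $i<n$, let $h_{i+1}$ be the least $h\in H_0$ such that $E$ meets $(h_i,h]$. Those of $h_0,\dots,h_n$ and $\min E$ that exist are the \emph{reset times}.

Put $Y_{-1}=\emptyset$. An element $y\in Y_{t-1}$ \emph{requires attention} at $t$ if
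\[
t=\min\bigl(H(\bar F)\cap[y,\infty)\bigr)
\]
for some sequence $\bar F$ of at most $r$ subsets of $Y_{t-1}|y$. Define $Y_t$ by the first case that applies.
\begin{itemize}
\item If $t$ is a reset time, put $Y_t=\emptyset$.
\item If some element requires attention, the least such element $y$ \emph{receives attention}, and $Y_t=Y_{t-1}|y$.
\item Otherwise, put $Y_t=Y_{t-1}\cup(\{t\}\cap E)$.
\end{itemize}
Both $Y_t$ and the reset times up to $t$ are determined by $\tau|t$.

\begin{claim}
There is a number $N_{r+1}>n$, independent of $\tau$, such that if $|E|\ge N_{r+1}$, then some $Y_t$ has $L$ elements.
\end{claim}

\begin{proof}
Suppose that all lists have fewer than $L$ elements. Associate with stage $t$ the sequence $(a_0,a_1,\dots,a_{|Y_t|})$, where $a_0$ counts the reset times so far, and $a_i$ counts how often the $i$-th element of $Y_t$ has received attention. We have $a_0\le n+2$. While an element stays in the list, its predecessors do not change, and each $\bar F$ makes it require attention at most once. Hence $a_i\le(r+1)2^{rL}$ for $i\geq1$. So the number of possible sequences is bounded independently of $\tau$.

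Order the sequences lexicographically, with proper initial segments smaller. The associated sequence never decreases, and it increases at every $t\in E$. This bounds $|E|$.
\end{proof}

\emph{The strategy.} For finite $X,Z\subseteq E$, put
\[
T(Z,X)=\{t: Y_t=Z|t\ne\emptyset\text{ and }\max Y_t\in X\}.
\]
Let $\tau[Z,X]$ be the table $(X,D',H')$ of depth $r$ given by
\[
D'(\bar F)=D(X,\bar F),\qquad H'(\bar F)=H(X,\bar F)\cap T(Z,X).
\]
By \eqref{eq:causal}, its restriction $\tau[Z,X]|t$ is determined by $\tau|t$, $Z|t$ and $X|t$.

Let $e\in[\omega]^n$ and $t=\max e$. If $e=\{h_1,\dots,h_n\}$, put $B_\tau(e)=1$. Otherwise, if the numbers $\max(Y_t|s)$, for $s\in e$, all exist and are distinct, let $e^*$ be the set of these numbers, and put
\begin{equation}\label{eq:B}
X^*=S(Y_t,\,D_0{\upharpoonright}[Y_t]^n,\,e^*),\qquad B_\tau(e)=B'_{\tau[Y_t,X^*]}(e).
\end{equation}
In all remaining cases put $B_\tau(e)=0$. The value depends only on $e$ and $\tau|t$, so this is a strategy. If $h_n$ exists, then $B_\tau(\{h_0,\dots,h_{n-1}\})=0$, because $Y_{h_{n-1}}=\emptyset$.

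\smallskip
\emph{The sets $X_j$.} Assume that $|E|\ge N_{r+1}$, and let $Y$ be the first list with $L$ elements. It appears at stage $\max Y$. A number can enter the list only at its own stage, and only final segments are deleted. Therefore, for $y\in Y$ and $y\le t\le\max Y$,
\begin{equation}\label{eq:lists}
Y_t|y=Y|y\quad\text{and}\quad Y|t\subseteq Y_t.
\end{equation}
In particular, $[\min Y,\max Y]$ contains no reset time.

Let $X_1\subseteq Y$ be the set of size $N_r$ given by Lemma~\ref{lem:locate} for $D_0{\upharpoonright}[Y]^n$. Put $T=T(Y,X_1)$ and $\tau'=\tau[Y,X_1]$. The induction hypothesis, applied to $\tau'$, gives $X_2,\dots,X_{r+1}$. Condition (i) for $j\ge1$ is inherited from $\tau'$. For $j=0$ it holds by the choice of $X_1$ and because $\min E$ is a reset time.

We check (ii) for $j=0$. If $h_n$ exists and is below $\min Y$, then $\{h_0,\dots,h_{n-1}\}$ and $\{h_1,\dots,h_n\}$ witness the second alternative. Otherwise, let $i\le n$ be the number of the $h_l$ below $\min Y$. If some $s\in H_0$ lay in $[\min Y,\max Y]$, then $h_i$ would exist and lie in $[\min Y,s]$, since $\min Y\in E$. This is impossible, so the first alternative holds.

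For $j\ge1$ we need two more claims. Let $\bar X=(X_1,\dots,X_j)$.

\begin{claim}\label{cl:hit}
If $H(\bar X)$ meets $[\min X_{j+1},\max X_{j+1})$, then so does $H(\bar X)\cap T$.
\end{claim}

\begin{proof}
Let $s\in H(\bar X)$ lie in this interval. Put $y=\max(X_1|s)$, so that $y\ge\min X_{j+1}$, and put $\bar F=\bar X|y=\bar X|s$. By \eqref{eq:causal}, $H(\bar F)|s=H(\bar X)|s$. So $t=\min(H(\bar F)\cap[y,\infty))$ exists, lies in $[y,s]$, and belongs to $H(\bar X)$.

If $t=y$, then $Y_t=Y|y$ by \eqref{eq:lists}. If $t>y$, then $y$ requires attention at $t$. Since $y$ stays in the list, it receives attention, and again $Y_t=Y|y$. As $Y|t\subseteq Y_t$, in both cases $Y_t=Y|t$ and $\max Y_t=y\in X_1$. Thus $t\in T$.
\end{proof}

\begin{claim}\label{cl:same}
If $e\subseteq T$ is an $X_1$-spread $n$-set, then $B_\tau(e)=B'_{\tau'}(e)$.
\end{claim}

\begin{proof}
Let $t=\max e$. Since $Y_t=Y|t\ne\emptyset$, $t$ is not a reset time, and so $e\neq\{h_1,\dots,h_n\}$. For $s\in e$ we have $\max(Y_t|s)=\max(Y|s)\in X_1$, because $s\in T$. These numbers are distinct, because $e$ is $X_1$-spread. So \eqref{eq:B} applies, with $e^*\in[X_1]^n$ and $\max e^*=\max Y_t$. Lemma~\ref{lem:locate} gives $X^*=X_1|\max Y_t=X_1|t$. Hence $\tau[Y_t,X^*]|t=\tau'|t$, and $B'$ colours $e$ in the same way for both tables.
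\end{proof}

The set that $\tau'$ assigns to $(X_2,\dots,X_j)$ is $H(\bar X)\cap T$. If it satisfies the first alternative of (ii), then so does $H(\bar X)$, by Claim~\ref{cl:hit}. If it satisfies the second, then so does $H(\bar X)$, by Claim~\ref{cl:same} and because $X_1$-spread sets are $E$-spread.
\end{proof}

\subsection{Building the model}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Take oracle symbols $c$, of arity $n+1$, and $G_1,G_2,\dots$, of arity $1$. Let $\Lang_j$ be the first-order language with $<$, constants $u_1,\dots,u_j$, and a symbol for each primitive recursive scheme relative to $c,G_1,\dots,G_j$. Put $\Lang=\bigcup_j\Lang_j$. Let $U$ be the set of universal $\Lang$-sentences that are true in $\omega$ whenever the oracles are interpreted as $\{0,1\}$-valued functions, the schemata according to their definitions, and the constants as arbitrary numbers.

A model of $U$, together with the functions given by terms with parameters, is a model of $\Pra$. Indeed, the defining equations are in $U$, and so are the universal properties of bounded minimisation that yield quantifier-free induction.

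Fix a sequence $(d_j,q_j,g_j)_{j\in\omega}$, where $d_j(x_1,\dots,x_n)$ and $g_j(x)$ are $\Lang_j$-terms and $q_j\ge2$. Arrange that each pair of an $n$-ary $\Lang$-term and a number at least $2$ occurs as some $(d_j,q_j)$, and that each unary $\Lang$-term occurs as some $g_j$. For each $j$, consider the following axioms.
\begin{enumerate}
\item[(A$_j$)] $G_i(u_{j+1})=1$ for $1\le i\le j+1$, and $s<u_{j+1}$ for each closed $\Lang_j$-term $s$.
\item[(B$_j$)] $G_{j+1}$ is homogeneous for the colouring $\min(d_j,q_j-1)$.
\item[(C$_j$)] For all $z\ge u_{j+1}$ with $g_j(z)=1$, the set $\{x\le z:g_j(x)=1\}$ is not homogeneous for $c$.
\end{enumerate}
After bounded formulae are replaced by equations, all these axioms are universal. Let $\Sigma$ be the set of closed instances of these axioms and of the sentences in $U$.

Suppose that $\Sigma$ has a model. Its substructure $M$ of values of closed terms satisfies $U$ and all the axioms above. Let $\X$ consist of the functions on $M$ given by terms; then $(M,\X)\models\Pra$. By the axioms (A$_j$), each $G_i$ is unbounded in $M$. By the axioms (B$_j$), $\rt nk$ holds for every standard $k$. By the axioms (C$_j$), no unbounded set in $\X$ is homogeneous for $c$. So, by compactness, it remains to satisfy an arbitrary finite $\Sigma_0\subseteq\Sigma$. We do this in $\omega$, where $U$ holds automatically.

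\smallskip
Choose $r\geq1$ so that $\Sigma_0$ is in the language $\Lang_r$ and involves (A$_j$), (B$_j$), (C$_j$) only for $j<r$. Put $q=\max_{j<r}q_j$. Consider the terms $d_j,g_j$ for $j<r$, and the closed terms occurring in $\Sigma_0$. By Lemma~\ref{lem:use}, there is a nondecreasing function $p$, with $p(x)\ge x$, that has the following property. If the oracles are $\{0,1\}$-valued and the variables and constants in one of these terms have values at most $x$, then its value is at most $p(x)$ and depends only on oracle values at arguments at most $p(x)$.

Put $b_0=0$ and $b_{t+1}=p(b_t)+1$. Let $\zeta(x)$ be the least $t$ with $x\le b_t$. Given $B\colon[\omega]^n\to2$, define
\[
c_B(x_1,\dots,x_n,z)=
\begin{cases}
B(\{\zeta(x_1),\dots,\zeta(x_n)\})&\text{if }\zeta(x_1)<\dots<\zeta(x_n)\text{ and }z\ge b_{\zeta(x_n)+1},\\
0&\text{otherwise.}
\end{cases}
\]
On arguments below $b_{t+1}$, the function $c_B$ depends only on the values $B(e)$ with $\max e<t$.

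We define a table $\tau(B)=(\omega,D,H)$ of depth $r$. Given $\bar X=(X_1,\dots,X_j)$ with $j<r$, call $t$ \emph{active} if each $X_i|t$ is nonempty. For active $t$, interpret $c$ as $c_B$, $G_i$ as $\{b_s:s\in X_i\}$, and $u_i$ as $b_{\min X_i}$, and put
\begin{align*}
D(\bar X)(\{t_1<\dots<t_{n-1}<t\})&=\min\bigl(d_j(b_{t_1},\dots,b_{t_{n-1}},b_t),\,q_j-1\bigr),\\
t\in H(\bar X)&\iff\exists x\,(\zeta(x)=t\land g_j(x)=1).
\end{align*}
For inactive $t$, let these colours be $0$ and let $t\notin H(\bar X)$.

At an active $t$, all inputs and constants are at most $b_t$, so only oracle values below $b_{t+1}$ matter. It follows that \eqref{eq:causal} holds, and that $\tau(B)|t$ depends only on the values $B(e)$ with $\max e<t$. Take the strategy from Proposition~\ref{prop:game}. By recursion on $\max e$, we can now define $B$ so that
\[
B(e)=B_{\tau(B)}(e)\quad\text{for all }e\in[\omega]^n.
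\]
Let $\omega=X_0\supseteq X_1\supseteq\dots\supseteq X_r$ be the sets that the proposition gives for $\tau(B)$. Interpret $c$, $G_i$ and $u_i$ as above, and write $u_0=b_0$. We verify $\Sigma_0$.

For (A$_j$), we have $u_{j+1}\in G_i$ because $X_{j+1}\subseteq X_i$. A closed $\Lang_j$-term occurring in $\Sigma_0$ has value at most $p(u_j)$, and $p(u_j)<b_{\min X_j+1}\le u_{j+1}$ by (i). Axiom (B$_j$) also follows from (i), since all elements of $X_{j+1}$ are active.

For (C$_j$), let $z$ be the value of a closed term occurring in $\Sigma_0$, and suppose that $z\ge u_{j+1}$ and $g_j(z)=1$. Since $z\le p(u_r)$ and $|X_r|\ge3$,
\[
\min X_{j+1}\le\zeta(z)\le\min X_r+1<\max X_r\le\max X_{j+1}.
\]
Also $\zeta(z)\in H(X_1,\dots,X_j)$, so the first alternative of (ii) fails. Hence $H(X_1,\dots,X_j)$ has $n$-subsets $e,e'$ below $\min X_{j+1}$ with $B(e)\ne B(e')$. For each $t\in e\cup e'$, choose $x_t$ with $\zeta(x_t)=t$ and $g_j(x_t)=1$. For these $t$ we have $z\ge u_{j+1}\ge b_{t+1}$. So $c_B$ gives $\{x_t:t\in e\}\cup\{z\}$ the colour $B(e)$, and gives $\{x_t:t\in e'\}\cup\{z\}$ the colour $B(e')$. This proves the instance of (C$_j$), and with it the theorem.
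\end{proof}

\section{Completing the diagram}\label{sec:diagram}

By the equivalences in \cite{BFLM}, every node of \cite[Fig.~1]{BFLM} is a conjunction of members of
\[
\mathcal P=\{\ido,\ \iso,\ \php,\ \dca,\ \wkl,\ \saca,\ \rca,\ \bct,\ \rt22,\ \rt32\}.
\]
For instance, the function-based $\aca$ is $\rca+\saca$.

\begin{theorem}\label{thm:diagram}
Let $\Gamma\subseteq\mathcal P$ and $P\in\mathcal P$. Then $\Pra+\Gamma\vdash P$ if and only if $P$ can be obtained from $\Gamma$ by the following implications.
\begin{enumerate}
\item $\saca\to\wkl\to\dca\to\ido$, and $\saca\to\iso\to\ido$, and $\saca\to\rt32\to\rt22$.
\item $\rca$ implies each of $\dca$, $\iso$, $\bct$.
\item $\php\to\iso$.
\item $\bct+\ido\to\iso$.
\item $\rt22+\iso\to\php$.
\item $\rt32+\iso+\dca\to\saca$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sets of a model of $\saca$ form a set-based model of $\aca$, which satisfies every $\rt nk$ \cite[\S III.7]{sosoa}. The other implications in (1) and (2) are in \cite[\S\S2.3, 4.1, 5.4, 6]{BFLM} or follow from Lemma~\ref{lem:subset}. Implications (3)--(6) are Propositions~\ref{prop:ind} and~\ref{prop:collapse}. For the converse we need ten models.

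\begin{lemma}\label{lem:models}
There are models of $\Pra$ with the following properties.
\[
\begin{array}{c|l|l|c}
&\text{satisfies}&\text{fails}&\omega\text{-model}\\\hline
\M_1&\bct,\ \rt32&\ido&\\
\M_2&\wkl,\ \rt32&\iso&\\
\M_3&\dca,\ \rt32&\wkl&\\
\M_4&\bct,\ \rt32&\dca&\text{yes}\\
\M_5&\saca&\bct&\text{yes}\\
\M_6&\saca,\ \bct&\rca&\text{yes}\\
\M_7&\rca,\ \wkl&\php&\\
\M_8&\rca,\ \wkl&\rt22&\text{yes}\\
\M_9&\rca,\ \wkl,\ \rt22&\rt32&\text{yes}\\
\M_{10}&\rca,\ \rt22&\wkl&\text{yes}
\end{array}
\]
Moreover, $\M_1,\dots,\M_6$ satisfy every $\rt nk$.
\end{lemma}

\begin{proof}
The last four are known separations over $\rca$. They are due to Hirst \cite{Hi} for $\M_7$, to Jockusch \cite{Jo} with the low basis theorem \cite{JS} for $\M_8$, to Seetapun \cite{SS} with cone avoidance for $\wkl$ \cite{JS} for $\M_9$, and to Liu \cite{Liu} for $\M_{10}$. Corollary~\ref{cor:noind} gives $\M_1$. For the others, fix a version $F$ of the Ackermann function: $F$ is increasing, $F(x)>x$, its graph is primitive recursive, and it eventually dominates each primitive recursive function.

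\smallskip
\emph{The models $\M_2$ and $\M_3$.} We adapt the cut constructions of \cite{KKY}. Let $N$ be a nonprincipal ultrapower of $\omega$, and let $a\in N$ be nonstandard. Put $A=\{F^{(i)}(a):i\in\omega\}$, and let $M$ be its downward closure. Then $M$ is a proper cut closed under primitive recursive functions, so it satisfies $\Sigma_1$-collection.

In $M$, membership in $A$ is primitive recursive with parameter $a$, and $A$ is short. Every subset of $\omega$ is coded by the binary digits of some $b<a$. Hence every subset of $A$ has the form $\{x\in A:\text{digit number }|A\cap[0,x)|\text{ of }b\text{ is }1\}$ and is primitive recursive with parameters. Applying Ramsey theorem externally on $A$, we see that \emph{every} model of $\Pra$ with first-order part $M$ satisfies all $\rt nk$ and fails $\iso$.

Let $\X_2$ consist of the restrictions to $M$ of the functions computed in $N$ by terms with number parameters from $M$ and $N$-finite sets as oracles. They map $M$ into $M$, by Lemma~\ref{lem:use}(2), and induction is inherited from $N$. So $\M_2=(M,\X_2)\models\Pra$. Its sets are the traces on $M$ of $N$-finite sets. If such a trace $W\cap M$ is an infinite binary tree, overspill gives a binary string of length above $M$ with all its initial segments in $W$. This yields a path, so $\M_2\models\wkl$.

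Let $\X_3$ consist of those members of $\X_2$ whose graphs are $\Sigma_1$-definable in $M$ with number parameters. This class is closed under composition and, by collection, under primitive recursion. So $\M_3=(M,\X_3)\models\Pra$. A $\Sigma^0_1$-formula over $\M_3$ is equivalent to $\exists y\,f(x,y)=0$ for some $f\in\X_3$, and hence to a $\Sigma_1$-formula. Since $\M_2\models\dca$, it follows that $\M_3\models\dca$. Finally, consider the binary strings $\sigma$ such that $\sigma(i)\ne\varphi_i(i)$ whenever $i<|\sigma|$ and $\varphi_i(i)$ halts within $|\sigma|$ steps. They form an infinite primitive recursive tree. A path with a $\Sigma_1$ graph would equal $\varphi_i$ for some $i\in M$, which is impossible.

\smallskip
\emph{The model $\M_4$.} We run the two delay arguments of \cite[\S4]{BFLM} together. Fix a computable set $G$ that is not primitive recursive. Start with the primitive recursive functions and adjoin solutions one at a time, keeping $G$ out of the current countable class $\X$. Each solution $h$ is built by finite extensions. Given $\sigma$ and a term $t(x,g)$, the function $x\mapsto t(x,\sigma\smf0^\infty)$ is in $\X$, so it differs from $G$ somewhere. By Lemma~\ref{lem:ext}(2), appending finitely many zeros to $\sigma$ makes the disagreement permanent. Between such steps, for an instance of $\bct$, we enter the next dense open set. For an instance of $\rt nk$, we append zeros and then a $1$ at a new element of a fixed infinite homogeneous set. Thus $G\notin\X[h]$. The union of a chain treating all instances is $\M_4$.

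\smallskip
\emph{The model $\M_5$.} Take the primitive recursive closure of all subsets of $\omega$. By Lemma~\ref{lem:use}(2), its functions have primitive recursive bounds. So $\bct$ fails, by \cite[Lemma 4.7]{BFLM}. Directly, Lemma~\ref{lem:dense} would give an $h$ with $h(x)>F(x)$ for infinitely many $x$.

\smallskip
\emph{The model $\M_6$.} Again build a chain of countable classes, starting from the primitive recursive functions. This time we ensure that no function is everywhere at least $F$. Adjoining an arbitrary set preserves this, by Lemma~\ref{lem:ext}(3). To adjoin a solution of $\bct$, proceed as for $\M_4$, now securing $t(x,h)<F(x)$ for some $x$; this is \cite[Lemma 4.4]{BFLM}. Treat all instances of $\bct$ and of $\saca$. The union omits $F$, so quantifier-free choice fails for the graph of $F$.
\end{proof}

Suppose that $\Gamma$ is closed under (1)--(6) and $P\notin\Gamma$. We name a model of $\Gamma$ in which $P$ fails. Recall that all the models obey (1)--(6), and that $\omega$-models satisfy $\iso$ and $\php$.
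\begin{itemize}
\item If $P=\rca$, use $\M_6$. If $P=\bct$, then $\rca\notin\Gamma$; use $\M_5$.
\item If $P=\dca$, then $\Gamma$ omits $\wkl$, $\saca$ and $\rca$; use $\M_4$.
\item If $P=\ido$, then $\Gamma\subseteq\{\bct,\rt22,\rt32\}$; use $\M_1$.
\item If $P=\iso$, then $\Gamma$ omits $\php$, $\rca$ and $\saca$. By (4), it also omits $\ido$ or $\bct$; use $\M_1$ or $\M_2$, respectively.
\item If $P=\php$, then by (5) $\Gamma$ omits $\iso$ or $\rt22$; use the previous case or $\M_7$, respectively.
\item If $P=\rt22$, use $\M_8$. If $P=\rt32$, use $\M_9$.
\item If $P=\saca$, then by (6) $\Gamma$ omits one of $\rt32$, $\iso$, $\dca$. Each is a consequence of $P$, so an earlier case applies.
\item If $P=\wkl$, then $\saca\notin\Gamma$, so again $\Gamma$ omits $\rt32$, $\dca$ or $\iso$. In the first two cases use $\M_{10}$ and $\M_4$. In the third, $\Gamma$ omits $\ido$ or $\bct$; use $\M_1$ or $\M_3$.\qedhere
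\end{itemize}
\end{proof}

\begin{corollary}
Questions 4.9, 4.13 and 4.14 of \cite{BFLM} have the following answers over $\Pra$.
\begin{enumerate}
\item $\bct$ implies neither $\ido$ nor $\iso$, but it makes them equivalent.
\item $\php$ and all the $\rt nk$ together do not imply $\bct$.
\item $\php$ implies $\iso$, while all the $\rt nk$ together do not imply even $\ido$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (3), use Proposition~\ref{prop:ind} and Corollary~\ref{cor:noind}. For (2), use $\M_5$.
\end{proof}

\section{Further open questions}\label{sec:q}

The proof of Theorem~\ref{thm:strict} depends on the bounded look-ahead of primitive recursive functionals, which $\dca$ removes.

\begin{question}
For $n\ge3$, does $\rt n2$ imply $\rt{n+1}2$ over $\Pra+\dca$?
\end{question}

A negative answer would also answer the question of \cite{KKY} over $\rca^*$. Next, the usual way of increasing the number of colours applies Ramsey theorem inside a given infinite set. In Lemma~\ref{lem:subset}, this costs one in the exponent.

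\begin{question}
For $n\ge2$, does $\rt n2$ imply $\rt n3$ over $\Pra$?
\end{question}

\end{document}
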